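\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\iter}[2]{{#1}^{(#2)}}
\newcommand{\Dnc}{D_{\mathrm{nc}}^{(n)}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Integral Points in Orbits in $\pp^N$ via One Polynomial Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yasufuku deduced from Vojta's conjecture that, in an orbit of a morphism of $\pp^N$, the points which are nearly integral with respect to a suitable divisor are not Zariski-dense. We give a short proof of this theorem, with the same hypothesis and the same constant. One polynomial identity and the triangle inequality replace the functoriality of local and global heights used in the earlier proofs. The argument requires the map to be defined only along the divisor to which Vojta's inequality is applied. It therefore also covers some rational maps for which functoriality fails.
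\end{abstract}

\maketitle

\section{Introduction}

Arithmetic dynamics asks what happens to the arithmetic of a point when a self-map is applied to it repeatedly. Write $\iter\phi m$ for the $m$-th iterate of $\phi$, and $\mathcal O_\phi(P)=\{\iter\phi m(P):m\ge0\}$ for the orbit of $P$. The study of integral points in orbits began with the following result \cite{Sil}.

\begin{theorem}[Silverman]
If $\phi\in\qq(z)$ has degree at least $2$ and $\iter\phi2\notin\qq[z]$, then the orbit of a rational number contains only finitely many integers.
\end{theorem}

Yasufuku \cite{Yas} found a quantitative generalization to $\pp^N$. Given a nonzero effective divisor $D$, let $\Dnc$ be a normal-crossings subdivisor of $(\iter\phi n)^*D$ over $\overline\qq$ of the largest possible degree. The main theorem of his paper, \cite[Theorem 4]{Yas}, is the one we reprove. The height $h$ and the local heights $\lambda_v$ are defined in Section~\ref{sec:back}.

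\begin{theorem}[Yasufuku; cf.\ Theorem~\ref{thm:main}]\label{thm:yas}
Let $\phi:\pp^N\to\pp^N$ be a morphism of degree $d\ge2$, let $D$ be a nonzero effective divisor, and suppose that $\phi$, $D$ and $\Dnc$ are defined over a number field $k$. Put
\[
c_n=\frac{\deg\Dnc-(N+1)}{d^n\deg D},
\]
and assume Vojta's conjecture for $\Dnc$. Then for every $P\in\pp^N(k)$, every finite set $S$ of places of $k$ and every $\epsilon>0$, the set
\begin{equation}\label{eq:set}
\left\{\iter\phi m(P):\ \frac{\sum_{v\notin S}\lambda_v(D,\iter\phi m(P))}{\deg(D)\,h(\iter\phi m(P))}\le c_n-\epsilon\right\}
\end{equation}
is not Zariski-dense. If $c_n>0$, no $(S,D)$-integral subset of $\mathcal O_\phi(P)$ is Zariski-dense.
\end{theorem}

Related results rest on other Diophantine input. Matsuzawa \cite{Mat} assumes Vojta's conjecture on blowups, and Levin and Yasufuku \cite{LY} assume the Lang--Vojta conjecture. Grieve and Noytaptim \cite{GN} run the proof of \cite{Yas} with the Ru--Vojta theorem and obtain a different constant. Huang and Xie \cite{HX} treat runs of consecutive integral points unconditionally.

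The simplest earlier route to Theorem~\ref{thm:yas} that we know is the proof of Mello and Yasufuku \cite[Theorem 4.2]{MY}. Their statement leaves the constant unspecified, but on $\pp^N$ their proof gives $c_n$ (compare \cite[Example 4.4]{MY}). With $f=\iter\phi n$ and $E=\Dnc$, its central step is the following chain, in which bounded terms are omitted:
\begin{equation}\label{eq:old}
\begin{aligned}
\sum_{v\notin S}\lambda_v(D,f(Q))
&=h_D(f(Q))-\sum_{v\in S}\lambda_v(D,f(Q))\\
&=h_{f^*D}(Q)-\sum_{v\in S}\lambda_v(f^*D,Q)\\
&=\sum_{v\notin S}\lambda_v(f^*D,Q)\ \ge\ \sum_{v\notin S}\lambda_v(E,Q).
\end{aligned}
\end{equation}
Like the proof in \cite{Yas}, this uses functoriality of local heights, the lower bound $h(f(Q))\ge d^nh(Q)-O(1)$, and an estimate for the residual divisor $f^*D-E$. It also passes several times between global and local heights.

We remove all of these steps. The two ends of \eqref{eq:old} are compared directly, one place at a time, by taking absolute values in the polynomial identity \eqref{eq:id}. Besides the assumed inequality of Vojta, the whole proof uses only the product formula, the triangle inequality, the Nullstellensatz and Northcott's theorem. The earlier proofs need these too, since functoriality is proved from the Nullstellensatz. Our argument does not reprove functoriality along the way: it applies unchanged to the map of Example~\ref{ex:ratl}, for which both functoriality and the lower bound are false.

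The earlier proofs are already short, and we keep their outline. Applying Diophantine approximation $n$ steps back in the orbit is the idea of \cite{Sil} and \cite{Yas}, and the observation that only a $k$-rational preimage is needed is in \cite[Section 5]{Yas}. Summing over the places outside $S$ and finishing with an upper bound for $h(f(Q))$ is the arrangement of \cite{MY}. In dimension one, Gratton, Nguyen and Tucker \cite{GNT} work with a factor of the numerator of an iterate, as we do. Taking absolute values in a Nullstellensatz identity is classical \cite[Theorem B.2.5]{HS}. Our contribution is the replacement of \eqref{eq:old} by \eqref{eq:id}, together with the weaker hypothesis on $f$ that results.

Section~\ref{sec:back} fixes notation and states the conjecture. Section~\ref{sec:proof} contains the proof and derives the variants of Theorem~\ref{thm:yas} given in \cite{Yas}. Section~\ref{sec:ex} has two unconditional examples, which the proof does not use.

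\section{Background on Heights and Vojta's Conjecture}\label{sec:back}

Let $N\ge1$, and let $k$ be a number field with set of places $M_k$. We take $|\cdot|_v$ to be the extension of the usual real or $p$-adic absolute value, raised to the power $[k_v:\qq_v]/[k:\qq]$. The product formula then reads $\prod_v|a|_v=1$ for $a\in k^*$. Put $\|x\|_v=\max_i|x_i|_v$ for $x\in k^{N+1}$. For a point $Q=[x]\in\pp^N(k)$ and a divisor $D$ defined by a form $F$ over $k$, set
\[
h(Q)=\sum_{v\in M_k}\log\|x\|_v,\qquad
\lambda_v(D,Q)=\log\frac{\|x\|_v^{\deg F}}{|F(x)|_v}\quad(Q\notin|D|).
\]
For a finite set $S\subset M_k$, which need not contain the archimedean places, we abbreviate
\[
\cN_S(D,Q)=\sum_{v\notin S}\lambda_v(D,Q).
\]
A set of $k$-points off $|D|$ is \emph{$(S,D)$-integral} if on it $\lambda_v(D,\cdot)\le\gamma_v$ for all $v\notin S$, where the constants $\gamma_v$ are almost all zero. In particular $\cN_S(D,\cdot)$ is bounded above on such a set.

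Northcott's theorem \cite[Theorem 2.4.9]{BG} says that a subset of $\pp^N(k)$ of bounded height is finite. The ratio in \eqref{eq:set} is undefined on $|D|$ and at points of height zero. These points are not Zariski-dense, and we leave them out of \eqref{eq:set}.

We use the triangle inequality in the following form. If a polynomial $\Phi(X,Y)$ over $k$ is homogeneous of degree $a$ in $X=(X_0,\dots,X_N)$ and of degree $b$ in $Y=(Y_0,\dots,Y_N)$, then
\begin{equation}\label{eq:tri}
|\Phi(x,y)|_v\le C_v\|x\|_v^a\|y\|_v^b,\qquad\text{with $C_v=1$ for almost all $v$.}
\end{equation}
Indeed, any $C_v\ge1$ will do that bounds the sum of the absolute values of the coefficients, or just their maximum if $v$ is non-archimedean. Applying this to forms in $X$ alone and summing logarithms gives
\begin{equation}\label{eq:easy}
\cN_S(D,Q)\ge-O(1),\qquad h(f(Q))\le q\,h(Q)+O(1).
\end{equation}
Here $f=[f_0:\cdots:f_N]$ is given by any forms of degree $q$ over $k$. We apply $f$ only to points where some $f_j$ is nonzero, and images of sets are understood in this sense. Constants in $O(1)$ never depend on the point.

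A divisor has \emph{normal crossings} if it is locally cut out by a product of distinct analytic coordinates. On $\pp^N$, Vojta's conjecture \cite[Conjecture 3.4.3]{Voj} takes the following form.

\begin{conjecture}[Vojta]\label{con:vojta}
Let $E$ be a normal-crossings divisor on $\pp^N$ over $k$, and let $S\subset M_k$ be finite. For each $\eta>0$ there is a Zariski-closed set $Z$ with $|E|\subset Z\subsetneq\pp^N$ such that
\[
\sum_{v\in S}\lambda_v(E,Q)\le(N+1+\eta)h(Q)+O(1)\qquad(Q\in\pp^N(k)\setminus Z).
\]
\end{conjecture}

By the product formula, $\sum_{v\in M_k}\lambda_v(E,Q)=\deg(E)h(Q)$. So the conjectured inequality is the same as
\begin{equation}\label{eq:vojta}
(\deg E-N-1-\eta)\,h(Q)\le\cN_S(E,Q)+O(1).
\end{equation}

Recent preprints quote a 2026 proof of Vojta's height inequality by OpenAI; see for instance \cite[Theorem 2.2]{Cond}. We have not examined that proof and do not use it. The inequality remains a hypothesis here, as it is in \cite{Yas}.

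\section{Proofs of the Theorems}\label{sec:proof}

We begin with a statement about a single map, which contains Theorem~\ref{thm:yas}.

\begin{theorem}\label{thm:main}
Let $f=[f_0:\cdots:f_N]$ be given by forms of degree $q\ge1$ over $k$. Let $D$ and $E$ be divisors defined by forms $F$ and $G$ over $k$, of degrees $\delta\ge1$ and $e$. Suppose that
\begin{itemize}
\item[(a)] $G$ divides $F(f)=F(f_0,\dots,f_N)$, and
\item[(b)] $G,f_0,\dots,f_N$ have no common zero in $\pp^N(\overline\qq)$.
\end{itemize}
Let $S\subset M_k$ be finite, and assume the conclusion of Conjecture~\ref{con:vojta} for $E$ and $S$. Then for all real numbers $\beta<(e-N-1)/q$ and $\gamma$, the set
\[
\Sigma=\left\{P\in f(\pp^N(k))\setminus|D|:\ \cN_S(D,P)\le\beta h(P)+\gamma\right\}
\]
is not Zariski-dense.
\end{theorem}

\begin{proof}
If $\beta<0$, then $\Sigma$ has bounded height by \eqref{eq:easy}, so it is finite. Assume $\beta\ge0$.

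Write $F(f)=GR$. By (b) and the Nullstellensatz, for large $r$ there are forms $B_i$ and $A_{ij}$ over $k$, of degrees $r-e$ and $r-q\delta$, with $X_i^r=B_iG+\sum_jA_{ij}f_j^\delta$. Multiplying by $R$ gives
\begin{equation}\label{eq:id}
X_i^rR=B_iF(f)+\sum_jRA_{ij}f_j^\delta\qquad(0\le i\le N).
\end{equation}
The right side is a form of degree $\delta$ in $f_0,\dots,f_N$ whose coefficients are forms of degree $r-e$ in $X$.

Let $Q=[x]\in\pp^N(k)$ satisfy $f(Q)\in\Sigma$, and put $y=(f_0(x),\dots,f_N(x))$, so that $G(x)R(x)=F(y)\ne0$. Given $v$, choose $i$ with $|x_i|_v=\|x\|_v$ and apply \eqref{eq:tri} to \eqref{eq:id}, taking for $C_v$ the largest of the $N+1$ constants. We get
\[
\|x\|_v^r\,\frac{|F(y)|_v}{|G(x)|_v}\le C_v\|x\|_v^{r-e}\|y\|_v^\delta,
\]
which says exactly that
\begin{equation}\label{eq:local}
\lambda_v(E,Q)\le\lambda_v(D,f(Q))+\log C_v.
\end{equation}

Fix $\eta>0$ with $\beta q<e-N-1-\eta$, and let $Z$ be as in Conjecture~\ref{con:vojta}. If $Q\notin Z$, then \eqref{eq:vojta}, the sum of \eqref{eq:local} over $v\notin S$, and \eqref{eq:easy} give
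\begin{align*}
(e-N-1-\eta)\,h(Q)&\le\cN_S(D,f(Q))+O(1)\\
&\le\beta h(f(Q))+O(1)\le\beta q\,h(Q)+O(1).
\end{align*}
Thus $h(Q)$ is bounded, and there are only finitely many such $Q$. Hence $\Sigma$ lies in the union of a finite set and the closure of $f(Z)$, which has dimension at most $\dim Z<N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yas}]
Take $f=\iter\phi n$, $q=d^n$ and $E=\Dnc$. Then (a) holds because $E\le f^*D$, and (b) holds because $f$ is a morphism. Moreover $(e-N-1)/q=c_n\deg D$, and $\iter\phi m(P)\in f(\pp^N(k))$ for all $m\ge n$. The first assertion is therefore the case $\beta=(c_n-\epsilon)\deg D$, $\gamma=0$ of Theorem~\ref{thm:main}. The second is the case $\beta=0$, with $\gamma$ an upper bound for $\cN_S(D,\cdot)$ on the integral set.
\end{proof}

\begin{remark}
Other choices of local and global heights change $\cN_S$ and $h$ by bounded functions, and $\gamma$ absorbs the change. Since Theorem~\ref{thm:main} does not mention orbits, taking $f=\iter\psi n$ also gives the version for two maps $\phi$ and $\psi$ in \cite[Theorem 6]{Yas}.
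\end{remark}

The statements in the introduction of \cite{Yas}, and Corollaries 1--3 there, now follow as in that paper. We include the deduction for completeness.

\begin{corollary}
Let $\phi$, $D$, $P$ and $S$ be as in Theorem~\ref{thm:yas}, and let $c=\sup_nc_n$. Assume Conjecture~\ref{con:vojta} for each $\Dnc$, over the number fields where it is defined. Let $\rho_m$ be the ratio in \eqref{eq:set}.
\begin{itemize}
\item[(i)] For every $\epsilon>0$, the set $\{\iter\phi m(P):\rho_m\le c-\epsilon\}$ is not Zariski-dense.
\item[(ii)] Suppose that $\mathcal O_\phi(P)$ is infinite and that all its infinite subsets are Zariski-dense. Then $\liminf\rho_m\ge c$, and $\rho_m\to1$ if $c=1$. If $c>0$, every $(S,D)$-integral subset of the orbit is finite.
\item[(iii)] Suppose that $k=\qq$, $\infty\in S$ and $F=X_N$. If $\iter\phi m(P)=[a_0:\cdots:a_N]$ with coprime integers $a_i$, then $\rho_m=\log|a_N|'_S/\log\max_i|a_i|$, where $|a_N|'_S$ is the prime-to-$S$ part of $|a_N|$.
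\end{itemize}
\end{corollary}

\begin{proof}
For (i), note that $c\le1$, and choose $n$ with $c_n>c-\epsilon/2$. Extend $k$ so that $\Dnc$ is defined over it, and replace $S$ by the places above it. This does not change $\rho_m$, and Theorem~\ref{thm:yas} applies with $\epsilon/2$.

In (ii), the non-dense subsets of the orbit are finite. This gives the lower limit and the last assertion. The product formula and \eqref{eq:tri} give $\cN_S(D,\cdot)\le\deg(D)h+O(1)$, and $h(\iter\phi m(P))\to\infty$ by Northcott's theorem, so $\limsup\rho_m\le1$.

Part (iii) follows from the definitions, since $\max_i|a_i|_p=1$ for every prime $p$.
\end{proof}

\section{Unconditional Results and Examples}\label{sec:ex}

When $E$ is a union of hyperplanes over $k$ in general position, Conjecture~\ref{con:vojta} is a form of the subspace theorem (see \cite[Section 7.2]{BG}), so Theorem~\ref{thm:main} is unconditional. For morphisms this is \cite[Proposition 1]{Yas}. Both examples below are of this kind, with $N=2$, $k=\qq$ and $S=\{\infty\}$. In this setting $\cN_S(D,[x])=\log|F(x)|$ whenever $F$ has integer coefficients and $x$ is a primitive integer vector.

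The first example shows that the proof works for maps where the equalities in \eqref{eq:old} fail.

\begin{example}\label{ex:ratl}
Let $F=X_2$, and put
\[
G=\prod_{j=0}^3(X_2+jX_0+j^2X_1),\qquad f=[X_0^5:X_1^5:(X_0+X_1)G].
\]
The four lines are in general position by the Vandermonde determinant. The map $f$ is dominant, and its only point of indeterminacy is $[0:0:1]$, where $G\ne0$. So Theorem~\ref{thm:main} applies. For every $\epsilon>0$, the points $[a_0:a_1:a_2]$ of $f(\pp^2(\qq))$, written with coprime integers, for which
\[
0<|a_2|\le\max(|a_0|,|a_1|,|a_2|)^{1/5-\epsilon}
\]
are not Zariski-dense. In particular this holds within every well-defined orbit of a rational point.

Now let $Q=[ta:tb:1]$ with positive integers $t,a,b$. All three coordinates of $f(ta,tb,1)$ are divisible by $t$. Writing $f^*D$ for the divisor of $F(f)$, we therefore have
\[
\cN_S(f^*D,Q)-\cN_S(D,f(Q))\ge\log t,\qquad 5h(Q)-h(f(Q))\ge\log t-O(1).
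\]
For each fixed $t$ these points are Zariski-dense, so neither difference is bounded on the complement of a proper closed set. To use functoriality here one would first have to resolve the indeterminacy of $f$. The identity \eqref{eq:id} needs no resolution.
\end{example}

The second example shows that hypothesis (b) cannot be dropped from Theorem~\ref{thm:main}.

\begin{example}\label{ex:cremona}
Let $f=[X_1X_2:X_0X_2:X_0X_1]$ and $F=X_0X_1+X_1X_2+X_2X_0$. Then
\[
G=F(f)=X_0X_1X_2(X_0+X_1+X_2)
\]
defines four lines in general position. Every hypothesis except (b) holds, and $\beta=\gamma=0$ is allowed. Since $f$ is an involution off the coordinate lines, $\Sigma$ contains every point $[x]$ with $x\in\zz^3$, $x_0x_1x_2\ne0$ and $F(x)=1$.

The last equation can be written $(x_0+x_1)(x_0+x_2)=x_0^2+1$. For all $s,t\in\zz$ it has an integer solution with $x_0=s+t(s^2+1)$ and $x_0+x_1=s^2+1$. These pairs $(x_0,x_1)$ are Zariski-dense in the plane, so the solutions are dense in the irreducible surface $F=1$. That surface dominates $\pp^2$, and hence $\Sigma$ is Zariski-dense.
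\end{example}

We close with a question. Hypothesis (b) was used only to place each $X_i^rR$ in the ideal $(f_0,\dots,f_N)^\delta$, and this can happen even when $E$ meets the indeterminacy locus. For which rational maps and divisors $D$ does some iterate satisfy this weaker condition with a normal-crossings divisor $E$ of degree greater than $N+1$?

\end{document}
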